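\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{cite,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\1{\mathbbm{1}}
\def\rF{\mathrm{F}}
\def\rI{\mathrm{I}}
\def\rM{\mathrm{M}}
\def\rP{\mathrm{P}}
\def\rQ{\mathrm{Q}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\dd{\,\mathrm{d}}
\def\tv{d_{\mathrm{TV}}}
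\def\eps{\varepsilon}

\begin{document}
\title{\textbf{Ergodicity of stochastic Volterra equations with power-law kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stochastic Volterra equations with the singular kernel $t^{\alpha-1}$ and non-degenerate noise approach a unique stationary regime once the Lipschitz drift is dissipative at large distances. Neither convexity nor smallness is needed. The noise may be Brownian and multiplicative, or fractional and additive with Hurst index $H\geq\frac12$, and the rate $t^{-\alpha}$ in total variation and Wasserstein distance is optimal. In particular, the overdamped fractional Langevin equation relaxes to its Gibbs measure in non-convex potentials, which answers a question of Li, Liu and Lu. For $\alpha=1$ and every Hurst index, the method replaces Hairer's algebraic rate of convergence by an exponential one.
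\end{abstract}

\section{Introduction}

An elliptic diffusion with a confining drift forgets its starting point. Two copies of it can be brought together, and the Markov property keeps them together afterwards. This argument breaks down for a stochastic Volterra equation with a power-law kernel. The state of a solution is its entire past, which the noise can no longer alter, and a difference between two pasts keeps acting on the present with a strength that is not integrable in time.

On bounded time intervals such equations are well understood if the coefficients are Lipschitz continuous. Following~\cite{BerMiz80,Zha10}, Kalinin~\cite{Kal26} constructs unique solutions for singular kernels and very general coefficients, with a view to rough volatility and stochastic control, and compares solutions by means of iterated kernels. Estimates of this kind deteriorate as time grows, unless the equation is a contraction. Yet the statistics of volatility~\cite{GatJaiRos18}, control over long horizons and the physics of subdiffusion~\cite{KouXie04} all presuppose an equilibrium. Our purpose is to show that it exists without any contraction and to determine how fast it is approached.

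Let $\alpha\in\,]0,1]$ and $H\in\,]0,1[$ satisfy
\begin{equation*}
\gamma:=\alpha+H-1>0,\quad\text{and set}\quad K(t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\quad\text{for $t>0$.}
\end{equation*}
We take a two-sided $d$-dimensional fractional Brownian motion $B$ with Hurst index $H$, an independent $d'$-dimensional Brownian motion $W$, maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ and a matrix $\Sigma\in\R^{d\times d}$. The subject of this work is the \emph{stochastic Volterra equation}
\begin{equation}\label{eq:SVE}
X_t=x+\int_0^tK(t-s)\big(b(X_s)\dd s+\sigma(X_s)\dd W_s+\Sigma\dd B_s\big),\quad t\geq0.
\end{equation}
It contains three models that have so far been studied separately: the It\^o--Volterra equations of rough volatility ($H=\frac12$), the fractional Langevin equation ($\alpha=2-2H$) and stochastic differential equations (SDEs) with fractional noise ($\alpha=1$). The main results, Theorems~\ref{th:main},~\ref{th:Gibbs} and~\ref{th:exponential}, rest on the following ingredients.
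\begin{enumerate}[(1),topsep=3pt,itemsep=0pt]
\item In Proposition~\ref{pr:splitting} we \emph{split off independent pieces of the noise} that live on disjoint time intervals. Only these pieces are coupled. The long memory of the noise is left in a remainder that both solutions share.
\item Proposition~\ref{pr:positive} achieves \emph{exact coalescence of two solutions} by infinitely many Gaussian shifts, which accumulate at a fixed time. The probability of success does not depend on the shared remainder.
\item On an interval of length $L$, the noise can absorb a difference between two remote pasts at a cost of order $L^{-\gamma}$. In Propositions~\ref{pr:high} and~\ref{pr:coupling} a \emph{coupling on two time scales} converts this gain into a subcritical renewal inequality, which yields the optimal rate.
\end{enumerate}

Limit distributions of Volterra processes are known in the affine case~\cite{AbiLarPul19}, where Friesen and Jin~\cite{FriJin24} use the Riccati--Volterra equation. For non-linear coefficients they are obtained in~\cite{BenDetKru22,BiaBonFri23} under conditions that make the equation contractive. Hamaguchi~\cite{Ham24,Ham26} dispenses with contractivity for non-degenerate noise by coupling Markovian lifts. His ergodicity results concern exponentially damped kernels, and Proposition~\ref{pr:sharp} below rules out exponential convergence for the kernel $K$ when $\alpha<1$.

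The fractional Langevin equation was proposed by Kou and Xie~\cite{KouXie04} to describe fluctuations within a protein. Li, Liu and Lu~\cite{LiLiuLu17} proved convergence to the Gibbs measure for linear forces and left the non-linear case open. Li and Liu~\cite{LiLiu19} obtained a unique limit distribution for strongly convex potentials. Related results for equations with inertia, which we do not treat, can be found in~\cite{JakPil98,HerMatNgu23}.

For $\alpha=1$ and $\sigma=0$, Hairer~\cite{Hai05} proved ergodicity with an algebraic rate, whose exponent is below $\frac18$. This was extended to multiplicative fractional noise in~\cite{FonPan17,DeyPanTin19}. Faster rates were obtained under further conditions on the drift. Panloup and Richard~\cite{PanRic20} give a subexponential rate if it is nowhere expanding, and Li and Sieber~\cite{LiSie22} give an exponential rate if the expansion is small.

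Several ideas come from elsewhere. Keeping two solutions together by shifting the noise is central to~\cite{Hai05}. Independent finite-range parts of a Gaussian field are a standard tool in percolation, see~\cite{DumGosRodSev23}. Block couplings were used for chains with infinite memory in~\cite{BreFerGal99,JohObePol12}, and the passage to large blocks to gain a contraction is in the spirit of Dobrushin and Shlosman~\cite{DobShl85}.

As an illustration, let $b=-\nabla U$ with $U(x)=\frac12|x|^2+U_0(x)$, where $U_0$ has bounded continuous first and second derivatives. Thus, $U$ may have many wells of any depth. We obtain the following statements, which to our knowledge are new.
\begin{enumerate}[(i),topsep=3pt,itemsep=0pt]
\item If $\alpha\in\,]\frac12,1[$, $\Sigma=0$ and $\sigma$ is bounded, Lipschitz continuous and uniformly elliptic, then the law of $X_t$ converges at rate $t^{-\alpha}$ to a limit that does not depend on $x$.
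\item If $\alpha\in\,]0,1[$, $H=1-\frac\alpha2$, $\sigma=0$ and $\Sigma$ is normalised as in Theorem~\ref{th:Gibbs}, then the law of $X_t$ converges at rate $t^{-\alpha}$ to the Gibbs measure of $U$.
\item If $\alpha=1$, $\sigma=0$ and $\Sigma$ is invertible, then the convergence is exponential for every $H\in\,]0,1[$.
\end{enumerate}

The paper is organised as follows. Section~\ref{se:2} introduces solutions with a prescribed past and states the results. Section~\ref{se:3} deals with couplings, shifts and decompositions of Gaussian processes, and Section~\ref{se:4} contains two analytic inequalities. All results of Section~\ref{se:2} are proven in Section~\ref{se:5}.

\section{Preliminaries and main results}\label{se:2}

We write $\cL(Y)$ for the law of $Y$, $\tv(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$ for the total variation distance and $\cW_1$ for the first Wasserstein distance. For two laws on $C(\R_+,\R^d)$ and an interval $J$, the total variation distance between the laws of the paths restricted to $J$ is denoted by $d_J$. The symbol $*$ stands for convolution on $\R_+$. Constants $C$ may change from line to line. They depend only on the dimensions, $\alpha$, $H$, $b$, $\sigma$ and the intensity of the additive noise.

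\subsection{Histories and solutions}

For $\alpha<1$ and $t>0$ we set
\begin{equation*}
\kappa(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad k(t):=-\kappa'(t),\quad w(t):=\min\{t^{-\alpha},t^{-1-\frac\gamma2}\}.
\end{equation*}
Then $K*\kappa=1$, and $w$ is decreasing and integrable. Note that $\gamma<\alpha$.

A map $f:\R_+\to\R^d$ is called a \emph{driver} if it is locally H\"older continuous of some order larger than $1-\alpha$. In this case the integral $\int_0^tK(t-s)\dd f(s)$ is given by
\begin{equation*}
\rI f(t):=K(t)\big(f(t)-f(0)\big)-\int_0^tK'(t-s)\big(f(t)-f(s)\big)\dd s.
\end{equation*}
The map $\rI f$ is continuous, vanishes at $0$ and is locally bounded by a multiple of the H\"older seminorm of $f$. For $\alpha<1$ it is the only locally integrable solution to $\kappa*\rI f=f-f(0)$, see~\cite[Section~13]{SamKilMar93}. The paths of $B$ are drivers, and for $\alpha>\frac12$ so are those of It\^o integrals with bounded integrands. By the stochastic Fubini theorem, $\rI$ agrees with the stochastic integrals in~\eqref{eq:SVE}.

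\begin{Definition}\label{de:history}
For $\alpha<1$ a \emph{history} is a continuous map $\eta:\,]-\infty,0]\to\R^d$ such that $\|\eta\|_*:=\int_0^\infty|\eta(-y)|w(y)\dd y$ is finite. For $\alpha=1$ only continuity is required. A random history $\eta$ is \emph{admissible} if
\begin{equation*}
m_\eta:=1+\sup_{t\leq0}\E[|\eta(t)|]<\infty,
\end{equation*}
$W$ is independent of $(\eta,B)$, and $\eta$ and $B$ are conditionally independent given the past $B^-:=(B_t)_{t\leq0}$ of the noise.
\end{Definition}

If $\alpha<1$, then a history $\eta$ exerts the force $\rF\eta(t):=\int_0^\infty k(t+y)\eta(-y)\dd y$ at time $t>0$. The substitution $v=(t-r)/(r+y)$ in $\int_0^tK(t-r)k(r+y)\dd r$ shows that $\rM\eta:=K*\rF\eta$ satisfies
\begin{equation}\label{eq:Poisson}
\rM\eta(t)=\int_0^\infty\rho_t(y)\eta(-y)\dd y\quad\text{with}\quad\rho_t(y):=\frac{1}{\Gamma(\alpha)\Gamma(1-\alpha)}\,\frac{t^\alpha}{y^\alpha(t+y)}.
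\end{equation}
Since $\rho_t$ is a probability density, $\rM\eta$ extends continuously by $\rM\eta(0):=\eta(0)$, and $\rM\eta=x$ if $\eta$ is constantly equal to $x$. For $\alpha=1$ we set $\rM\eta:=\eta(0)$.

The \emph{solution with history $\eta$} is the continuous process $X$ on $\R$ that agrees with $\eta$ on $]-\infty,0]$ and satisfies~\eqref{eq:SVE} with $\rM\eta(t)$ in place of $x$. Let $\theta_TY$ denote the restriction of $Y(T+\cdot)$ to $]-\infty,0]$. The next lemma shows that solutions can be \emph{restarted from their own past}.

\begin{Lemma}\label{le:restart}
Let $\eta$ be a history and $f$ be a driver. If $Y=\eta$ on $]-\infty,0]$ and $Y=\rM\eta+\rI f$ on $\R_+$, then $Y(T+\cdot)=\rM\theta_TY+\rI(f(T+\cdot))$ on $\R_+$ for any $T\geq0$.
\end{Lemma}

We will impose \emph{dissipativity at large distances} and \emph{non-degeneracy}:
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,leftmargin=1.2cm]
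\item\label{co:1} $b$ is Lipschitz continuous with constant $c_b$, and there are $c_0,\lambda_0>0$ such that $\langle b(x)-b(y),x-y\rangle\leq c_0-\lambda_0|x-y|^2$ for all $x,y\in\R^d$.
\item\label{co:2} $\Sigma$ is invertible, $\sigma$ is bounded and Lipschitz continuous, and $\sigma=0$ if $\alpha\leq\frac12$.
\end{enumerate}
Under these conditions, the equation $X=g+K*b(X)+\rI(\int_0^\cdot\sigma(X_s)\dd W_s)$ has a unique continuous strong solution for each continuous $g$, by~\cite[Theorem~2.24]{Kal26} applied to $X-g$. It depends continuously on $g$ in second moment, so its law is measurable in $g$. By conditioning on $(\eta,B)$, we obtain a unique solution for each admissible history $\eta$.

\subsection{Ergodicity for singular kernels}

\begin{Theorem}\label{th:main}
Let $\alpha<1$, $H\geq\frac12$ and~\eqref{co:1} and~\eqref{co:2} hold. Then there is a shift-invariant ergodic probability measure $\Pi$ on $C(\R_+,\R^d)$, whose marginal at any fixed time we denote by $\pi$, such that the solution $X$ with any admissible history $\eta$ satisfies
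\begin{align}
d_{[0,1]}\big(\cL(X_{t+\cdot}),\Pi\big)+\cW_1\big(\cL(X_t),\pi\big)&\leq Cm_\eta(1+t)^{-\alpha},\label{eq:local rate}\\
\tv\big(\cL(X_{t+\cdot}),\Pi\big)&\leq Cm_\eta(1+t)^{-\gamma}\label{eq:global rate}
\end{align}
for all $t\geq0$. Moreover, $\lim_{T\uparrow\infty}\frac1T\int_0^Tf(X_t)\dd t=\int f\dd\pi$ a.s.~for every bounded Borel function $f$ on $\R^d$.
\end{Theorem}

In particular, any stationary solution with an admissible history has the law $\Pi$. The estimate~\eqref{eq:global rate} concerns the entire future after time $t$. \emph{Both exponents are optimal}, and the first one is attained by every equation in our class.

\begin{Proposition}\label{pr:sharp}
In the setting of Theorem~\ref{th:main} let $X$ solve~\eqref{eq:SVE}. Then $\int b\dd\pi=0$ and
\begin{equation*}
\limsup_{t\uparrow\infty}t^\alpha\,\cW_1\big(\cL(X_t),\pi\big)\geq\frac{|x-\int y\,\pi(\mathrm{d}y)|}{c_b\Gamma(1-\alpha)}.
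\end{equation*}
If $b(y)=-y$ for all $y\in\R^d$, $\sigma=0$ and $x\neq0$, then there is $c>0$ such that $\tv(\cL(X_t),\pi)\geq ct^{-\alpha}$ and $\tv(\cL(X_{t+\cdot}),\Pi)\geq ct^{-\gamma}$ for all $t\geq1$.
\end{Proposition}

The theorem covers \emph{purely multiplicative Brownian noise}. In this case the correlations are integrable, although the influence of the initial value is not.

\begin{Corollary}\label{co:Ito}
Let $\alpha\in\,]\frac12,1[$, $\Sigma=0$ and~\eqref{co:1} hold. Suppose that $\sigma$ is bounded and Lipschitz continuous with $\sigma\sigma^\top\geq2\eps_0\mathrm{Id}$ for some $\eps_0>0$. Then the conclusions of Theorem~\ref{th:main} hold for the solution $X$ to~\eqref{eq:SVE} with $\gamma=\alpha-\frac12$ and $m_\eta=1+|x|$. Further,
\begin{equation*}
|\mathrm{Cov}(f(X_s),f(X_t))|\leq C(1+|t-s|)^{-1-\alpha}
\end{equation*}
for all $s,t\geq0$ and every $f:\R^d\to\R$ with Lipschitz constant one.
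\end{Corollary}

\subsection{The fractional Langevin equation}

The overdamped generalised Langevin equation at unit temperature reads
\begin{equation*}
\int_0^t\kappa(t-s)\dd X_s=-\nabla U(X_t)+\xi_t,
\end{equation*}
where the fluctuation-dissipation relation requires the Gaussian force $\xi$ to have covariance $\kappa(|t-s|)\mathrm{Id}$. As in~\cite{LiLiuLu17}, it is understood in the integral form~\eqref{eq:SVE} with the following parameters.

\begin{Theorem}\label{th:Gibbs}
Let $\alpha\in\,]0,1[$, $H=1-\frac\alpha2$, $\sigma=0$ and $\Sigma=(2/\Gamma(2H+1))^{1/2}\mathrm{Id}$. If $b=-\nabla U$ satisfies~\eqref{co:1}, then the limit in Theorem~\ref{th:main} is the Gibbs measure $\pi(\mathrm{d}y)\propto e^{-U(y)}\dd y$. Hence, the solution to~\eqref{eq:SVE} satisfies
\begin{equation*}
\tv(\cL(X_t),\pi)+\cW_1(\cL(X_t),\pi)\leq C(1+|x|)(1+t)^{-\alpha}\quad\text{for all $t\geq0$.}
\end{equation*}
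\end{Theorem}

\subsection{Exponential ergodicity for the constant kernel}

The algebraic rates above are caused by the kernel. The memory of the noise alone does not produce them.

\begin{Theorem}\label{th:exponential}
Let $\alpha=1$, $H\in\,]0,1[$, $\sigma=0$ and~\eqref{co:1} and~\eqref{co:2} hold. Then there are a shift-invariant probability measure $\Pi$ on $C(\R_+,\R^d)$ and $c>0$ such that the solution $X$ with any admissible history $\eta$ satisfies
\begin{equation*}
\tv\big(\cL(X_{t+\cdot}),\Pi\big)\leq C\big(1+\E[|X_0|]\big)e^{-ct}\quad\text{for all $t\geq0$.}
\end{equation*}
\end{Theorem}

\begin{Remark}
For $H>\frac12$ this covers the drifts treated in~\cite{Hai05}. For $H<\frac12$ that work also admits drifts of polynomial growth, which we do not. The case that both $\alpha<1$ and $H<\frac12$ is not settled here, since Proposition~\ref{pr:splitting} requires $H\geq\frac12$.
\end{Remark}

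\section{General results on Gaussian processes}\label{se:3}

\subsection{Maximal couplings and Cameron--Martin shifts}

Let $\mu,\nu$ be laws on a Polish space and $\varphi$ be a Borel map into another Polish space. There is a coupling $(Y,Y')$ of $\mu$ and $\nu$ that is \emph{maximal for $\varphi$}, that is, $\P(\varphi(Y)\neq\varphi(Y'))=\tv(\mu\circ\varphi^{-1},\nu\circ\varphi^{-1})$, see~\cite[Chapter~3]{Tho00}. It is built from densities and regular conditional laws, so it can be chosen measurably if $\mu$ and $\nu$ depend measurably on a parameter. If $\varphi$ is the identity, then $\P(Y\in\cdot\,,\,Y\neq Y')=(\mu-\nu)^+$. If $\varphi$ restricts paths to an interval $J$, then we call the coupling \emph{maximal on $J$}.

For a compactly supported step function $\phi:\R\to\R^d$ with Fourier transform $\hat\phi$ we have
\begin{equation}\label{eq:variance}
\cV(\phi):=\E\bigg[\bigg(\int_\R\langle\phi(t),\mathrm{d}B_t\rangle\bigg)^2\bigg]=c\int_\R|\hat\phi(\omega)|^2|\omega|^{1-2H}\dd\omega,
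\end{equation}
where $c>0$ depends only on $H$. If $H\geq\frac12$, then by~\cite{MemMisVal01} the Wiener integral extends to $L^{1/H}$ and
\begin{equation}\label{eq:HLS}
\cV(\phi)\leq C\|\phi\|_{L^{1/H}}^2.
\end{equation}

For $L\in\,]0,\infty]$ and a locally integrable map $F:\R_+\to\R^d$, let $[F]_L$ be the least $a\in[0,\infty]$ such that $\int\langle F,\phi\rangle\dd t\leq a\cV(\phi)^{1/2}$ for all step functions $\phi$ supported in $[0,L]$. If $a=[F]_L$ is finite, then the Cameron--Martin theorem~\cite[Section~2.4]{Bog98} states that the law of $B+\int_0^\cdot F\dd t$ on $[0,L]$ has a density $\exp(aZ-a^2/2)$ relative to that of $B$, with $Z$ standard normal. This density has variance $e^{a^2}-1$, and a maximal coupling of the two laws succeeds with probability
\begin{equation}\label{eq:overlap}
q(a):=2\P\big(Z\geq\tfrac a2\big).
\end{equation}
The function $q$ is positive and decreasing, and $q(a)\geq1-a$.

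\begin{Lemma}\label{le:CM}
For $\alpha<1$ the following two estimates hold.
\begin{enumerate}[(i)]
\item Each history $\delta$ satisfies $[\rF\delta]_L\leq C\int_0^\infty|\delta(-y)|\min\{y^{-1-\gamma},L^{1-H}y^{-1-\alpha}\}\dd y$.
\item Let $h\in C^2(\R_+,\R^d)$ vanish near $0$ and satisfy $\lim_{t\uparrow\infty}h'(t)=0$. Then $K*(\kappa*h')=h$ and $[\kappa*h']_\infty\leq C\int_0^\infty r^{1-\gamma}|h''(r)|\dd r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $d=1$. As $\int_\R|\hat{\1}_{[0,r]}(\omega)|^2|\omega|^{2H-1}\dd\omega=Cr^{2-2H}$, Plancherel's theorem and~\eqref{eq:variance} give $[\1_{[0,r]}]_L\leq C(r\wedge L)^{1-H}$. Let $F$ be locally absolutely continuous on $]0,\infty[$ and vanish at infinity. Writing $F=-\int_0^\infty\1_{[0,r]}F'(r)\dd r$, we obtain
\begin{equation}\label{eq:CM basic}
[F]_L\leq C\int_0^\infty|F'(r)|(r\wedge L)^{1-H}\dd r.
\end{equation}
For $F=k(\cdot+y)$ the right-hand side is at most $C\min\{y^{-1-\gamma},L^{1-H}y^{-1-\alpha}\}$, and~(i) follows by integration in $y$.

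The identity in~(ii) holds since $K*\kappa=1$. With $\kappa:=0$ on $]-\infty,0]$, we infer from~\eqref{eq:CM basic} that
\begin{equation*}
[\kappa*\1_{[0,r]}]_\infty\leq C\int_0^\infty|\kappa(t)-\kappa(t-r)|\,t^{1-H}\dd t=Cr^{1-\gamma},
\end{equation*}
where the integral converges because $\gamma>0$. It remains to use $h'=-\int_0^\infty\1_{[0,r]}h''(r)\dd r$.
\end{proof}

\subsection{Splitting of the noise}

\begin{Proposition}\label{pr:splitting}
For $H\geq\frac12$ there is $c_H>0$ such that $c_H^2\sum_n\cV(\phi\1_{I_n})\leq\cV(\phi)$ for any countable family $(I_n)$ of pairwise disjoint intervals, bounded or not, and any step function $\phi$.
\end{Proposition}

\begin{proof}
For $H=\frac12$ this is clear, so let $s:=H-\frac12\in\,]0,\frac12[$. By~\eqref{eq:variance}, $\cV^{1/2}$ is a multiple of the norm dual to
\begin{equation*}
|u|_s:=\bigg(\int_\R\int_\R\frac{|u(t)-u(r)|^2}{|t-r|^{1+2s}}\dd r\dd t\bigg)^{\frac12}.
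\end{equation*}
The fractional Hardy inequality~\cite{FraSei08} states that $\int_\R|u(t)|^2|t-a|^{-2s}\dd t\leq C|u|_s^2$ for all $a\in\R$ and $u\in C_c^\infty$. Hence, any interval $I$ satisfies
\begin{equation*}
|\1_Iu|_s^2\leq|u|_s^2+C\int_I|u(t)|^2\,\mathrm{dist}(t,I^c)^{-2s}\dd t\leq C|u|_s^2.
\end{equation*}
Take finitely many $u_n\in C_c^\infty$ and set $u:=\sum_n\1_{I_n}u_n$. At most two summands contribute to $u(t)-u(r)$, so $|u|_s^2\leq2\sum_n|\1_{I_n}u_n|_s^2$. Therefore,
\begin{equation*}
\sum_n\int_\R\langle\phi\1_{I_n},u_n\rangle\dd t=\int_\R\langle\phi,u\rangle\dd t\leq C\cV(\phi)^{\frac12}\bigg(\sum_n|u_n|_s^2\bigg)^{\frac12},
\end{equation*}
and the claim follows by duality.
\end{proof}

\begin{Remark}\label{re:splitting}
Let $Y$ be a centred Gaussian process that vanishes on $]-\infty,0]$ and satisfies $\mathrm{Var}(\int\langle\phi,\mathrm{d}Y\rangle)\leq|\Sigma^{-1}|^{-2}\cV(\phi)$ for all step functions $\phi$, where $|\cdot|$ is the operator norm. Then the difference of the covariances of $\Sigma B$ and $Y$ is positive semidefinite. So, we can realise
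\begin{equation*}
\Sigma B=\tilde B+Y
\end{equation*}
with a centred Gaussian process $\tilde B$ that is independent of $Y$. By Kolmogorov's criterion, the paths of both summands are drivers. Since $\tilde B=\Sigma B$ on $]-\infty,0]$, an admissible history $\eta$ can be sampled from its conditional law given $B^-$ so that $(\eta,\tilde B)$, $Y$ and $W$ are independent.
\end{Remark}

\section{Supplementary analytic results}\label{se:4}

\subsection{A resolvent inequality}

For $\mu>0$ let $R_\mu(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\mu t^\alpha)$ with the Mittag-Leffler function $E_{\alpha,\alpha}$. This kernel is non-negative and has the Laplace transform $(z^\alpha+\mu)^{-1}$, see~\cite{GorKilMaiRog14}. Consequently,
\begin{equation}\label{eq:resolvent}
R_\mu=K-\mu K*R_\mu\leq K,\quad\int_0^\infty R_\mu\dd t=\frac1\mu,\quad R_\lambda=\sum_{n=1}^\infty(\mu-\lambda)^{n-1}R_\mu^{*n}
\end{equation}
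for $0<\lambda<\mu$. The function $e_\lambda(t):=1-\lambda\int_0^tR_\lambda\dd s$ decreases from $1$ to $0$. If $\alpha<1$, then $e_\lambda=R_\lambda*\kappa$, and $t^\alpha e_\lambda(t)$ has a positive limit as $t\uparrow\infty$.

\begin{Lemma}\label{le:resolvent}
Under~\eqref{co:1} there are $\mu>\lambda>0$ and $c_1>0$ such that $\lambda\leq c_b$ and
\begin{equation}\label{eq:dissipative}
|b(x)-b(y)+\mu(x-y)|\leq(\mu-\lambda)|x-y|+c_1\quad\text{for all $x,y\in\R^d$.}
\end{equation}
Further, let $z,z',\zeta:\R_+\to\R^d$ be continuous and $F$ be locally integrable on $\R_+$ and continuous on $]0,\infty[$. If $z'-z=K*(F+b(z')-b(z))+\zeta$, then $\tilde\zeta:=\zeta-\mu R_\mu*\zeta$ satisfies
\begin{equation*}
|z'-z|\leq\frac{c_1}{\lambda}+R_\lambda*|F|+|\tilde\zeta|+\mu R_\lambda*|\tilde\zeta|\quad\text{on $]0,\infty[$.}
\end{equation*}
\end{Lemma}

\begin{proof}
Necessarily $\lambda_0\leq c_b$. We take $\mu:=c_b^2/\lambda_0$ and $\lambda:=\lambda_0/2$. The square of the left-hand side in~\eqref{eq:dissipative} is then at most $(\mu^2-\mu\lambda_0)|x-y|^2+2\mu c_0$, which proves~\eqref{eq:dissipative}.

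Next, let $D:=z'-z$. We add $\mu K*D$ to both sides of the equation and apply the operator $f\mapsto f-\mu R_\mu*f$ to get $D=R_\mu*(F+b(z')-b(z)+\mu D)+\tilde\zeta$. Hence,
\begin{equation*}
|D|\leq R_\mu*(|F|+c_1)+|\tilde\zeta|+(\mu-\lambda)R_\mu*|D|.
\end{equation*}
As $(\mu-\lambda)R_\mu$ has mass less than one, iteration and~\eqref{eq:resolvent} give the claim.
\end{proof}

From now on $\mu$, $\lambda$ and $c_1$ denote these constants.

\subsection{A renewal inequality}

\begin{Lemma}\label{le:renewal}
For $\alpha<1$ there is $\eps_\alpha>0$ with the following property. Let $(u_n)_{n\in\mathbb{Z}}$ be a sequence in $\R_+$ and $A\geq0$ such that $u_n\leq A$ for $n\leq0$ and
\begin{equation*}
u_n\leq\eps_\alpha\sum_{j=1}^\infty j^{-1-\alpha}u_{n-j}\quad\text{for $n\geq1$.}
\end{equation*}
Then $u_n\leq A(1+n)^{-\alpha}$ for all $n\geq0$. If in addition $u_n=0$ for $n<-1$, then $u_n\leq4A(2+n)^{-1-\alpha}$ for all $n\geq-1$.
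\end{Lemma}

\begin{proof}
By splitting the sums at $j=n/2$, we find $C_\alpha$ such that for all $n\geq1$
\begin{equation*}
\sum_{j=1}^\infty\frac{j^{-1-\alpha}}{(1+(n-j)^+)^{\alpha}}\leq\frac{C_\alpha}{(1+n)^{\alpha}}\quad\text{and}\quad\sum_{j=1}^{n+1}\frac{j^{-1-\alpha}}{(2+n-j)^{1+\alpha}}\leq\frac{C_\alpha}{(2+n)^{1+\alpha}}.
\end{equation*}
For $\eps_\alpha:=1/C_\alpha$ both claims follow by induction.
\end{proof}

\section{Proofs of the preliminary and main results}\label{se:5}

\subsection{Restarted solutions and block couplings}\label{se:5.1}

\begin{proof}[Proof of Lemma~\ref{le:restart}]
The case $\alpha=1$ is clear. For $\alpha<1$, convolution with $\kappa$ is injective and transforms the equation $Y=\rM\eta+\rI f$ into $\kappa*Y=1*\rF\eta+f-f(0)$. Since $\int_0^tk(r+y)\dd r=\kappa(y)-\kappa(t+y)$, it is therefore equivalent to
\begin{equation*}
\int_\R\big(\kappa(t-s)-\kappa(-s)\big)Y(s)\dd s=f(t)-f(0)\quad\text{for all $t\geq0$,}
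\end{equation*}
where $\kappa=0$ on $]-\infty,0]$. The difference of these identities at the times $T+t$ and $T$ is the same identity for $Y(T+\cdot)$ and $f(T+\cdot)$.
\end{proof}

Until the end of Section~\ref{se:5.4} the hypotheses of Theorem~\ref{th:main} are in force. For a continuous \emph{input} $g:\R_+\to\R^d$ let $\rP_g^\Sigma$ be the law of the solution to~\eqref{eq:SVE} with $g(t)$ in place of $x$. If $\Sigma=\tau\mathrm{Id}$ with $\tau>0$, then we write $\rP_g^\tau$. Further, $\bar x_g$ denotes the solution to $\bar x_g=g+K*b(\bar x_g)$. It is essential that \emph{all estimates below are uniform in $g$}, because parts of the noise will be absorbed into the input.

For a history $\delta$ and $t,y>0$ we set
\begin{equation*}
\tilde\rho_t(y):=\int_0^tR_\lambda(t-r)k(r+y)\dd r\quad\text{and}\quad\rQ\delta(t):=\int_0^\infty\tilde\rho_t(y)|\delta(-y)|\dd y.
\end{equation*}
By~\eqref{eq:resolvent},
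\begin{equation}\label{eq:Q}
\tilde\rho_t\leq\rho_t,\quad\tilde\rho_t\leq\frac k\lambda\quad\text{and}\quad\int_0^\infty\tilde\rho_t(y)\dd y=e_\lambda(t).
\end{equation}

\begin{Lemma}\label{le:a priori}
For any input $g$, history $\delta$ and $t>0$ the following holds.
\begin{enumerate}[(i)]
\item If $X$ has the law $\rP_g^\Sigma$, then $\E[|X_t-\bar x_g(t)|^2]\leq C$ and $\E[\sup_{[0,1]}|X-\bar x_g|^2]\leq C$. For $g=0$ we also have $\E[|X_t|^2]\leq C$.
\item $|\bar x_{g+\rM\delta}(t)-\bar x_g(t)|\leq C+\rQ\delta(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $f:=\int_0^\cdot\sigma(X_s)\dd W_s+\Sigma B$ and $\zeta:=\rI f$. Then $\tilde\zeta_t=\int_0^tR_\mu(t-s)\dd f_s$ by the stochastic Fubini theorem. From~\eqref{eq:resolvent} and $\gamma>0$ we see that $R_\mu\in L^{1/H}$, and $R_\mu\in L^2$ if $\alpha>\frac12$. So, $\E[|\tilde\zeta_t|^2]\leq C$ by~\eqref{eq:HLS} and It\^o's isometry. Lemma~\ref{le:resolvent} with $z'=X$ gives the first bound for $(z,F)=(\bar x_g,0)$ and the third for $(z,F)=(0,b(0))$. By Gronwall's inequality for the kernel $K$, $\sup_{[0,1]}|X-\bar x_g|$ is at most a multiple of $\sup_{[0,1]}|\rI f|$, and hence of a H\"older seminorm of $f$. The latter is bounded in second moment by Kolmogorov's criterion.

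(ii) This is Lemma~\ref{le:resolvent} with $F=\rF\delta$ and $\zeta=0$.
\end{proof}

\begin{Lemma}\label{le:shift}
Let $L\in\,]0,\infty]$, $g$ be an input and $\delta$ be a history that vanishes near $0$. Let $(X,X')$ be a coupling of $\rP_g^\tau$ and $\rP_{g+\rM\delta}^\tau$ that is maximal on $[0,L]$, and let $N$ be the event that the two paths differ there. Then
\begin{equation*}
\E[\1_N\Phi(X)]\leq C[\rF\delta]_L\,\E[\Phi(X)^2]^{\frac12}
\end{equation*}
for every measurable $\Phi\geq0$ that depends only on the path on $[0,L]$, and the same holds for $X'$. In particular, $\P(N)\leq C[\rF\delta]_L$.
\end{Lemma}

\begin{proof}
We may assume that $a:=[\rF\delta]_L\leq1$. Since $\rM\delta=K*\rF\delta$, the laws $P$ and $P'$ of $X$ and $X'$ on $[0,L]$ are the images of the laws of $B$ and $B+\tau^{-1}\int_0^\cdot\rF\delta\dd t$ under the same Markov kernel. By Jensen's inequality, the variance of $\mathrm{d}P'/\mathrm{d}P$ under $P$ is at most $e^{a^2/\tau^2}-1\leq Ca^2$. As $\E[\1_N\Phi(X)]=\int\Phi\dd(P-P')^+$, the Cauchy--Schwarz inequality gives the claim. For $X'$ we replace $(g,\delta)$ by $(g+\rM\delta,-\delta)$.
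\end{proof}

Let us describe how two solutions are coupled. We divide $\R_+$ into intervals $I_n$ with endpoints $0=T_0<T_1<\cdots$, where either $T_n\uparrow\infty$ or there is a last, unbounded interval. By Proposition~\ref{pr:splitting} and Remark~\ref{re:splitting},
\begin{equation*}
\Sigma B=\tilde B+\tau\sum_nB^{(n)}\quad\text{with}\quad\tau:=c_H|\Sigma^{-1}|^{-1}.
\end{equation*}
Here, all summands are independent, and $B^{(n)}$ vanishes before $I_n$, has the increments of a fractional Brownian motion on $I_n$ and is constant afterwards. Note that $\tau$ does not depend on the partition.

Let $\eta,\eta'$ be admissible histories and $g$ be an input with $g(0)=0$. We consider the solutions $X$ and $X'$ to~\eqref{eq:SVE} with $x$ replaced by $\rM\eta+g$ and $\rM\eta'+g$, extended to negative times by $\eta$ and $\eta'$. We condition on $(\tilde B,\eta,\eta')$ and set $\tilde g:=g+\rI\tilde B$ on $\R_+$ and $\tilde g:=0$ elsewhere.

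Lemma~\ref{le:restart}, applied to $X-\tilde g$, shows that given the past up to $T_n$ the process $X_{T_n+\cdot}$ has the law $\rP_{g_n}^\tau$ on $I_n-T_n$, where $g_n:=\tilde g(T_n+\cdot)+\rM\theta_{T_n}(X-\tilde g)$. The corresponding law for $X'$ is
\begin{equation*}
\rP^\tau_{g_n+\rM\delta_n}\quad\text{with}\quad\delta_n:=\theta_{T_n}D\quad\text{and}\quad D:=X'-X.
\end{equation*}
Thus, if we successively draw the two paths on $I_n$ from any coupling of these two laws that depends measurably on the past, then $X$ and $X'$ have the correct conditional laws given $(\tilde B,\eta,\eta')$. We call this a \emph{block coupling}.

\subsection{Coalescence of two solutions}\label{se:5.2}

\begin{Proposition}\label{pr:positive}
For any $\tau,\Lambda>0$ there is $p\in\,]0,1[$ such that $d_{[1,\infty[}(\rP_g^\tau,\rP_{g+\rM\delta}^\tau)\leq1-p$ for every input $g$ and every history $\delta$ with $\|\delta\|_*\leq\Lambda$.
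\end{Proposition}

\begin{proof}
For $j\in\N_0$ let $t_j:=1-2^{-j}$, $J_j:=[t_j,t_{j+1}]$ and $\tau_j:=c_H\tau2^{-(j+1)/2}$. Proposition~\ref{pr:splitting}, applied to one half-line at a time, gives $\sum_j\tau_j^2\cV(\phi\1_{[t_j,\infty[})\leq\tau^2\cV(\phi)$. So, we can write
\begin{equation*}
\tau B=\tilde B+\sum_{j=0}^\infty\tau_jB^{(j)}
\end{equation*}
with independent summands, where $B^{(j)}$ vanishes up to time $t_j$ and $B^{(j)}_{t_j+\cdot}$ is a fractional Brownian motion. The series converges a.s.~in all local H\"older norms of order less than $H$. We condition on $\tilde B$ and absorb $\rI\tilde B$ into $g$.

\emph{Construction.} The solutions $X$ and $X'$ with inputs $g$ and $g+\rM\delta$ will be driven by the same $W$ and by sequences $(B^{(j)})$ and $(B'^{(j)})$, respectively. We set $D:=X'-X$ and
\begin{equation*}
Z:=\int_0^\cdot b(X_s')-b(X_s)\dd s+\int_0^\cdot\sigma(X_s')-\sigma(X_s)\dd W_s.
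\end{equation*}
Further, let $E_0:=\rM\delta$, $\xi_0:=\Lambda$ and
\begin{equation*}
E_{j+1}(t):=\int_{J_j\cap[0,t]}K(t-s)\dd Z_s,\quad\xi_{j+1}:=\sup_{t\in J_j}|Z_t-Z_{t_j}|.
\end{equation*}
We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $]-\infty,\frac12]$ and $\chi=1$ on $[1,\infty[$, and define $\chi_j(t):=\chi(2^{j+1}(t-t_j))$, $h_j:=\chi_jE_j$ and $F_j:=\kappa*h_j'$.

The map $F_j$ vanishes on $[0,t_j]$ and is determined by the two solutions and $W$ up to time $t_j$, which involves only the first $j$ pairs of noises. Using fresh randomness, we draw the pair $(B^{(j)},B'^{(j)})$ with the correct marginals such that
\begin{equation*}
S_j:=\bigg\{\tau_j\big(B'^{(j)}-B^{(j)}\big)=-\int_0^\cdot F_j\dd t\bigg\}
\end{equation*}
has conditional probability $q(a_j)$, where $a_j:=[F_j(t_j+\cdot)]_\infty/\tau_j$. This is possible by~\eqref{eq:overlap}. Each of the two sequences then has the correct law and is independent of $W$, so $X$ and $X'$ have the required laws. Moreover, $W$ is a Brownian motion for the filtration $(\mathcal G_t)$ generated by $W$ up to time $t$ and the pairs with $t_j\leq t$.

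On $S_j$ the $j$th pair contributes $-K*F_j=-\chi_jE_j$ to $D$. As $\chi_i=1$ on $[t_{i+1},\infty[$, it follows that
\begin{equation}\label{eq:D on J}
D=(1-\chi_j)E_j+E_{j+1}\quad\text{on $J_j$,}\quad\text{if $S_0,\dots,S_j$ occur.}
\end{equation}
On $S:=\bigcap_jS_j\in\mathcal G_1$ all terms $E_j$ are cancelled after time $1$, so that $D_t=\int_1^tK(t-s)\dd Z_s$ for $t>1$. The Lipschitz continuity of $b$ and $\sigma$ and Gronwall's inequality yield $D=0$ on $[1,\infty[$ a.s.~on $S$. It remains to bound $\P(S)$ from below.

\emph{Cost of a shift.} We claim that
\begin{equation}\label{eq:cost}
|E_j(t_j+r)|\leq C\xi_jr^{\alpha-1}\quad\text{for $r\in\,]0,1]$}\quad\text{and}\quad a_j\leq C4^j\xi_j.
\end{equation}
For $j\geq1$, integration by parts gives $|E_j^{(i)}(t_j+r)|\leq2\xi_j|K^{(i)}(r)|$ for the derivatives of order $i\in\{0,1,2\}$ and all $r>0$. Thus, $h_j''(t_j+r)$ is bounded by $C\xi_jr^{\alpha-3}$, and it vanishes for $r\leq2^{-j-2}$. By Lemma~\ref{le:CM}(ii),
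\begin{equation*}
\tau_ja_j\leq C\xi_j\int_{2^{-j-2}}^\infty r^{-1-H}\dd r\leq C2^j\xi_j.
\end{equation*}
For $j=0$ we use~\eqref{eq:Poisson}. The first bound holds since $\rho_r\leq Cr^{\alpha-1}w$ for $r\leq1$. Further, $|\partial_r^i\rho_r|\leq Cr^{-i}\rho_r$ for $i\leq2$. This shows that $h_0'$ vanishes at infinity, and the second bound follows from Lemma~\ref{le:CM}(ii) and
\begin{equation*}
\int_{1/4}^\infty r^{-1-\gamma}\rho_r(y)\dd r\leq Cy^{-\alpha}\int_{1/4}^\infty\frac{r^{-H}}{r+y}\dd r\leq Cy^{-\alpha}\min\{1,y^{-H}\}\leq Cw(y).
\end{equation*}

\emph{Decay of the errors.} Suppose that $S_0,\dots,S_j$ occur. If $\alpha\leq\frac12$, then $\sigma=0$, and~\eqref{eq:D on J} gives $|D_t|\leq|E_j(t)|+c_b\int_{t_j}^tK(t-s)|D_s|\dd s$ on $J_j$. As the resolvent of $c_bK$ is integrable on $[0,1]$, we obtain from~\eqref{eq:cost} that
\begin{equation*}
\xi_{j+1}\leq c_b\int_{J_j}|D_t|\dd t\leq C\int_{J_j}|E_j|\dd t\leq C2^{-j\alpha}\xi_j.
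\end{equation*}
If $\alpha>\frac12$, then $v(t):=\E[|D_t|^2\,|\,\mathcal G_{t_j}]$ satisfies $v(t)\leq2|E_j(t)|^2+C\int_{t_j}^tK(t-s)^2v(s)\dd s$ on $J_j$. In the same way, and by Doob's inequality,
\begin{equation*}
\E[\xi_{j+1}^2\,|\,\mathcal G_{t_j}]\leq C\int_{J_j}v\dd t\leq C\int_{J_j}|E_j|^2\dd t\leq C2^{-j(2\alpha-1)}\xi_j^2.
\end{equation*}
In both cases there are $C_0,\nu>0$ such that $\E[\xi_{j+1}\,|\,\mathcal G_{t_j}]\leq C_02^{-2\nu j}\xi_j$ on $S_0\cap\cdots\cap S_j$.

Define $x_0:=\Lambda$ and $x_{j+1}:=2C_02^{-\nu j}x_j$. Let $A_j$ be the event that $S_0,\dots,S_{j-1}$ occur and $\xi_i\leq x_i$ for all $i\leq j$. Then~\eqref{eq:cost} and Markov's inequality give $\P(A_{j+1})\geq q(C4^jx_j)(1-2^{-\nu j-1})\P(A_j)$. Hence,
\begin{equation*}
\P(S)\geq p:=\prod_{j=0}^\infty q(C4^jx_j)\big(1-2^{-\nu j-1}\big).
\end{equation*}
Since $\sum_j4^jx_j<\infty$ by the ratio test, we have $p>0$.
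\end{proof}

Repeating this attempt on long intervals makes the probability of failure small.

\begin{Proposition}\label{pr:high}
For any $\tau,\eps>0$ there is $L_0$ such that
\begin{equation*}
d_{[L/2,L]}\big(\rP_g^\tau,\rP_{g+\rM\delta}^\tau\big)\leq\eps(1+\|\delta\|_*)
\end{equation*}
for all $L\geq L_0$, inputs $g$ and histories $\delta$.
\end{Proposition}

\begin{proof}
By dividing $\delta$ into $\lfloor\|\delta\|_*\rfloor+1$ equal parts and using the triangle inequality, it suffices to obtain the bound $\eps$ for $\|\delta\|_*\leq1$.

Let $N\in\N$, $\Lambda>0$ and $l:=L/(2N)\geq2$. We use a block coupling for $\Sigma=\tau\mathrm{Id}$ with $T_n=nl$, the constant history $\eta=g(0)$, the history $\eta'=\eta+\delta$ and the input $g-g(0)$. So, the noise in each block has intensity $c_H\tau$. Block $n$ is called \emph{successful} if $D=0$ on $[nl+1,(n+1)l]$. Until the first success we choose the coupling in block $n$ to be maximal on this interval. Afterwards, we choose it to be maximal on the whole block.

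By~\eqref{eq:Q}, we have $\tilde\rho_t\leq C(1+t^{\alpha-1})w$. Thus, Lemma~\ref{le:a priori}, applied to the two marginal laws, gives $\E[|D_t|]\leq C(1+t^{\alpha-1})$ for $t>0$. Since $w$ is decreasing, integrable and bounded by $y^{-\alpha}$, there is $C_1$ such that
\begin{equation}\label{eq:tight}
\E[\|\delta_n\|_*]\leq1+C\int_0^{nl}\big(1+(nl-y)^{\alpha-1}\big)w(y)\dd y\leq C_1\quad\text{for all $n$ and $l$.}
\end{equation}

We call block $n$ \emph{good} if $\|\delta_n\|_*\leq\Lambda$. By~\eqref{eq:tight}, fewer than half of the first $N$ blocks are good with probability at most $2C_1/\Lambda$. If there has been no success so far, then a good block is successful with conditional probability at least $p$, where $p$ is given by Proposition~\ref{pr:positive} for $c_H\tau$ and $\Lambda$ and does not depend on $l$. Hence, none of the first $N$ blocks is successful with probability at most $2C_1/\Lambda+(1-p)^{N/2}$.

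Suppose that the paths have agreed from the first success up to time $nl$. Then $\delta_n$ vanishes on $[1-l,0]$. By Lemmas~\ref{le:shift} and~\ref{le:CM}(i), they separate in block $n$ with conditional probability at most
\begin{equation*}
C\int_{l-1}^\infty|\delta_n(-y)|y^{-1-\gamma}\dd y\leq Cl^{-\frac\gamma2}\|\delta_n\|_*.
\end{equation*}
Summing over $n<2N$, we find that the paths differ on $[L/2,L]$ with probability at most
\begin{equation*}
\frac{2C_1}{\Lambda}+(1-p)^{\frac N2}+CNl^{-\frac\gamma2}.
\end{equation*}
This is less than $\eps$ if first $\Lambda$, then $N$ and finally $L$ are taken large enough.
\end{proof}

\subsection{A coupling with the optimal rate}\label{se:5.3}

\begin{Proposition}\label{pr:coupling}
Let $\eta,\eta'$ be admissible histories and $m:=m_\eta+m_{\eta'}$. Then the following holds for the difference $D$ of the solutions with these histories.
\begin{enumerate}[(i)]
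\item There is a block coupling such that $\P(D|_{[t,t+1]}\neq0)+\E[|D_t|]\leq Cm(1+t)^{-\alpha}$ for all $t\geq0$.
\item If $\eta$ and $\eta'$ are deterministic and agree on $]-\infty,-1]$, then this coupling satisfies $\E[|D_t|]\leq C(1+\sup|\eta-\eta'|)(1+t)^{-1-\alpha}$ for all $t\geq0$.
\item For each $t\geq0$ there is a block coupling such that $\P(D|_{[t,\infty[}\neq0)\leq Cm(1+t)^{-\gamma}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\tau:=c_H|\Sigma^{-1}|^{-1}$, $\eps\in\,]0,1[$ and $L\geq2$ be so large that Proposition~\ref{pr:high} holds with $\eps^2$ in place of $\eps$. Until $\eps$ and $L$ are fixed, no constant $C$ depends on them.

We use a block coupling with $T_n=nL$ and $g=0$. For $n\in\mathbb Z$ let $I_n:=\,]nL,(n+1)L]$, let $I_n':=\,](n+\frac12)L,(n+1)L]$ be its second half and set $U_n:=\{D|_{I_{n-1}'}\neq0\}$. In block $n\geq0$ we choose a coupling that is maximal on $I_n'$ if $U_n$ occurs, and maximal on $I_n$ otherwise. We will estimate
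\begin{equation*}
u_n:=\P(D|_{I_n}\neq0)+\sup_{t\in I_n}\E[|D_t|]\quad\text{and}\quad v_n:=\P(D|_{I_n'}\neq0)+\sup_{t\in I_n'}\E[|D_t|]
\end{equation*}
in terms of $s_n:=\sum_{j=1}^\infty j^{-1-\alpha}u_{n-j}$. Note that $\P(U_n)\leq v_{n-1}\leq u_{n-1}\leq s_n$.

Fix $n\geq0$ and $t\in\,]0,L]$, and write $\E_n$ for the conditional expectation given $\tilde B$ and both paths up to time $nL$. The influence of the remote past is measured by
\begin{equation*}
\Theta_n:=L^{1-H}\int_{L/2}^\infty|\delta_n(-y)|y^{-1-\alpha}\dd y.
\end{equation*}
Splitting this integral into blocks and using~\eqref{eq:Q}, we obtain
\begin{equation}\label{eq:remote}
\E[\Theta_n]\leq CL^{-\gamma}s_n\quad\text{and}\quad\E[\rQ\delta_n(t)]\leq e_\lambda(t)v_{n-1}+CL^{-\gamma}s_n.
\end{equation}
Let $A:=|X_{nL+t}-\bar x_{g_n}(t)|$ and $A':=|X'_{nL+t}-\bar x_{g_n+\rM\delta_n}(t)|$. By Lemma~\ref{le:a priori},
\begin{equation}\label{eq:size}
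|D_{nL+t}|\leq\1_{\{D_{nL+t}\neq0\}}(A+A'+C)+\rQ\delta_n(t)\quad\text{and}\quad\E_n[A^2+A'^2]\leq C.
\end{equation}

On $U_n^c$ the history $\delta_n$ vanishes on $[-L/2,0]$, so $[\rF\delta_n]_L\leq C\Theta_n$ by Lemma~\ref{le:CM}(i). Lemma~\ref{le:shift} yields
\begin{equation}\label{eq:case 1}
\E_n\big[\1_{\{D|_{I_n}\neq0\}}(1+A+A')\big]\leq C\Theta_n\quad\text{on $U_n^c$.}
\end{equation}
On $U_n$ the left-hand side is at most $C$. Together with~\eqref{eq:remote} and~\eqref{eq:size}, this shows that
\begin{equation}\label{eq:u}
u_n\leq Cv_{n-1}+CL^{-\gamma}s_n.
\end{equation}

On the second half of the block we can do better on $U_n$. Take a continuous function $\chi$ with values in $[0,1]$ that equals $1$ on $[-L/2,0]$ and vanishes on $]-\infty,-L]$. We pass from the input $g_n$ to $g_n+\rM(\chi\delta_n)$ by Proposition~\ref{pr:high}, and from there to $g_n+\rM\delta_n$ by Lemmas~\ref{le:shift} and~\ref{le:CM}(i). So, on $U_n$ the conditional probability $p_n:=\E_n[\1_{\{D|_{I_n'}\neq0\}}]$ satisfies
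\begin{equation*}
p_n\leq\eps^2(1+\|\chi\delta_n\|_*)+C\Theta_n.
\end{equation*}
As $\E[\|\chi\delta_n\|_*]\leq Cu_{n-1}$, we get $\E[\1_{U_n}p_n]\leq C(\eps^2+L^{-\gamma})s_n$. Further, the Cauchy--Schwarz inequality gives
\begin{equation*}
\E_n\big[\1_{\{D|_{I_n'}\neq0\}}(1+A+A')\big]\leq C\sqrt{p_n}\leq C\Big(\eps+\frac{p_n}{\eps}\Big).
\end{equation*}
We use this on $U_n$ and~\eqref{eq:case 1} on $U_n^c$. By~\eqref{eq:remote} and~\eqref{eq:size} for $t>L/2$, it follows that
\begin{equation}\label{eq:v}
v_n\leq C\eps's_n\quad\text{with}\quad\eps':=\eps+\frac{L^{-\gamma}}{\eps}+e_\lambda(L/2).
\end{equation}

Since $s_{n-1}\leq4s_n$, the bounds~\eqref{eq:u} and~\eqref{eq:v} imply $u_n\leq C\eps's_n$ for all $n\geq1$. We now fix $\eps$ and then $L$ such that $C\eps'\leq\eps_\alpha$. We have $u_n\leq m$ for $n<0$, and $u_0\leq Cm$ by~\eqref{eq:u}. Therefore, Lemma~\ref{le:renewal} proves~(i). In the situation of~(ii) these initial bounds hold with $1+\sup|\eta-\eta'|$ in place of $m$, and $u_n=0$ for $n<-1$. So, the second part of that lemma applies.

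For~(iii) we may assume that $n:=\lfloor t/L\rfloor\geq2$. We use the partition into $I_0,\dots,I_{n-1}$ and $]nL,\infty[$. On the bounded blocks we proceed as above, so that the estimates for $u_j$ with $j<n$ remain valid. On the last block we take a maximal coupling. By Lemmas~\ref{le:shift} and~\ref{le:CM}(i), it fails with probability at most
\begin{equation*}
u_{n-1}+C\int_L^\infty\E[|D_{nL-y}|]\,y^{-1-\gamma}\dd y\leq Cm(n^{-\alpha}+n^{-\gamma}),
\end{equation*}
where the integral has been split at $y=nL/2$. As $\gamma<\alpha$, the proof is complete.
\end{proof}

\subsection{Derivation of the stationary regime}\label{se:5.4}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X^0$ be the solution with history zero and $s\geq0$. By Lemma~\ref{le:restart}, $X^0_{s+\cdot}$ is the solution with history $\theta_sX^0$ for the noises $B^s:=B_{s+\cdot}-B_s$ and $W_{s+\cdot}-W_s$. This history is a function of $(B^s)^-$ and of $W$ on $[0,s]$. Hence, it is admissible for these noises, and $m_{\theta_sX^0}\leq C$ by Lemma~\ref{le:a priori}. Proposition~\ref{pr:coupling}(iii) gives
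\begin{equation*}
\tv\big(\cL(X_{t+\cdot}),\cL(X^0_{s+t+\cdot})\big)\leq Cm_\eta(1+t)^{-\gamma}\quad\text{for all $s,t\geq0$.}
\end{equation*}
For $X=X^0$ this says that $\cL(X^0_{t+\cdot})$ is Cauchy in total variation. Its limit $\Pi$ is shift-invariant, and $\pi$ has a finite second moment by Lemma~\ref{le:a priori}. Letting $s\uparrow\infty$ proves~\eqref{eq:global rate}. In the same way,~\eqref{eq:local rate} follows from Proposition~\ref{pr:coupling}(i) and the lower semicontinuity of $\cW_1$.

To prove ergodicity, let $A$ be a Borel set of paths that is invariant under all shifts. By~\eqref{eq:global rate}, we have $\P(X\in A)=\Pi(A)$ for every admissible history. Write $\P(X^0\in A\,|\,B^-)=\psi(B^-)$. Block couplings preserve the conditional laws given $B^-$ and the histories. So, Proposition~\ref{pr:coupling}(iii) with $\eta'=0$ and $t\uparrow\infty$ shows that $\P(X\in A\,|\,B^-,\eta)=\psi(B^-)$ a.s. Applied to $X^0_{n+\cdot}$, this gives
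\begin{equation*}
\P\big(X^0\in A\,\big|\,(B_t)_{t\leq n},(W_t)_{t\leq n}\big)=\psi\big((B^n)^-\big)\quad\text{a.s.~for all $n\in\N$.}
\end{equation*}
The left-hand side tends to $\1_A(X^0)$ a.s. The right-hand side is a stationary ergodic sequence, as the increments of $B$ are Gaussian with a spectral density. By Birkhoff's theorem, $\1_A(X^0)$ is a.s.~constant, and so $\Pi(A)\in\{0,1\}$.

Finally, the set of paths along which the time averages of $f$ converge to $\int f\dd\pi$ is invariant and has $\Pi$-measure one. Thus, it contains $X$ a.s.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $a(t):=\E[X_t]$ and $\beta(t):=\E[b(X_t)]$. By~\eqref{eq:local rate}, they converge to $\bar a:=\int y\,\pi(\mathrm{d}y)$ and $\int b\dd\pi$. From $a=x+K*\beta$ we get $1*\beta=\kappa*(a-x)$, and hence
\begin{equation*}
\lim_{t\uparrow\infty}t^{\alpha-1}\int_0^t\beta(s)\dd s=\frac{\bar a-x}{\Gamma(2-\alpha)}.
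\end{equation*}
This forces $\int b\dd\pi=0$ and $\limsup_{t\uparrow\infty}t^\alpha|\beta(t)|\geq|x-\bar a|/\Gamma(1-\alpha)$. As $|\beta(t)|\leq c_b\cW_1(\cL(X_t),\pi)$, the first claim follows.

In the linear case $X_t=e_1(t)x+\int_0^tR_1(t-s)\Sigma\dd B_s$, and $\Pi$ is symmetric as the limit of $\cL(X^0_{t+\cdot})$. For $t\geq1$ the normal variable $\langle x,X_t\rangle$ has mean at least $ct^{-\alpha}$ and bounded variance. The normal variable $\int_t^{2t}\langle x,X_s\rangle\dd s$ has mean at least $ct^{1-\alpha}$, and its variance is at most a multiple of $t^{2H}$ by~\eqref{eq:HLS} and Young's inequality. So, the probabilities that they are positive exceed $\frac12$ by multiples of $t^{-\alpha}$ and $t^{-\gamma}$, respectively. Under $\Pi$ the corresponding probabilities are at most $\frac12$.
\end{proof}

\subsection{Multiplicative noise and the Gibbs measure}

\begin{proof}[Proof of Corollary~\ref{co:Ito}]
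The map $\tilde\sigma:=(\sigma\sigma^\top-\eps_0\mathrm{Id})^{1/2}$ is bounded and Lipschitz continuous. Consider~\eqref{eq:SVE} with $\tilde\sigma$ in place of $\sigma$, $\Sigma=\sqrt{\eps_0}\,\mathrm{Id}$ and $H=\frac12$. Its solution is driven by a martingale with quadratic variation $\int_0^\cdot\sigma\sigma^\top(X_s)\dd s$. By the martingale representation theorem and uniqueness, it has the same law as the solution to the original equation. Thus, Theorem~\ref{th:main} applies, and we work with the new equation and the filtration $(\mathcal F_t)$ of the two Brownian motions on $\R_+$.

For $n\in\N_0$ let $\Delta_n(t):=\E[f(X_t)|\mathcal F_{n+1}]-\E[f(X_t)|\mathcal F_n]$, which vanishes for $t\leq n$. We claim that
\begin{equation}\label{eq:martingale differences}
\E[\Delta_n(t)^2]^{\frac12}\leq C(1+t-n)^{-1-\alpha}\quad\text{for $t>n$.}
\end{equation}
For $t\leq n+1$ this follows from Lemmas~\ref{le:restart} and~\ref{le:a priori}(i). Otherwise, $\E[f(X_t)|\mathcal F_{n+1}]=\phi(\theta_{n+1}X)$, where $\phi(\eta)$ is the expectation of $f$ at time $t-n-1$ for the solution with deterministic history $\eta$. Let $\eta,\eta'$ be conditionally independent copies of $\theta_{n+1}X$ given $\mathcal F_n$. They agree on $]-\infty,-1]$, and $\E[\sup|\eta-\eta'|^2]\leq C$ by Lemma~\ref{le:a priori}(i). Since $2\E[\Delta_n(t)^2]=\E[|\phi(\eta)-\phi(\eta')|^2]$, Proposition~\ref{pr:coupling}(ii) yields~\eqref{eq:martingale differences}. The assertion now follows from $\mathrm{Cov}(f(X_s),f(X_t))=\sum_n\E[\Delta_n(s)\Delta_n(t)]$.
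\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Gibbs}]
By~\eqref{co:1}, $U$ grows quadratically, so the Gibbs measure $\pi_U$ exists and has a finite mean. Let $X_0$ have the law $\pi_U$ and be independent of the noise. Then the constant history $X_0$ is admissible, and by Theorem~\ref{th:main} it suffices to show that the solution to
\begin{equation*}
X=X_0+K*b(X)+G\quad\text{with}\quad G:=\rI(\Sigma B)
\end{equation*}
has the law $\pi_U$ at every time. We use a Markovian approximation of the kind discussed in~\cite{LiLiuLu17}.

First, we recall from that work that $G$ is itself a fractional Brownian motion. Each of its independent coordinates has the covariance $\int_0^t\int_0^sK(t-r)K(s-r')\kappa(|r-r'|)\dd r'\dd r$, whose Laplace transform in $(t,s)$ at $(z,z')$ is $(z^{1-\alpha}+z'^{1-\alpha})/(zz'(z+z'))$. This is also the Laplace transform of
\begin{equation}\label{eq:covariance}
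A(t)+A(s)-A(|t-s|)\quad\text{with}\quad A:=1*K,
\end{equation}
so the two functions agree.

As $K(t)$ is a positive multiple of $\int_0^\infty e^{-rt}r^{-\alpha}\dd r$, lower Riemann sums provide finite sums $K_n(t)=\sum_ia_ie^{-r_it}$ with $a_i,r_i>0$ such that $K_n\leq K$ and $K_n\to K$ pointwise. For fixed $n$ take independent Brownian motions $W^i$ and independent normal vectors $Y_0^i$ with mean zero and covariance $(a_i/r_i)\mathrm{Id}$, all independent of $X_0$. We set $V:=X_0-\sum_iY_0^i$ and solve
\begin{equation*}
\mathrm{d}Y_t^i=-\big(r_iY_t^i+a_i\nabla U(X_t^n)\big)\dd t+\sqrt{2a_i}\dd W_t^i\quad\text{with}\quad X_t^n:=V+\sum_iY_t^i.
\end{equation*}
The density of $(V,Y_0)$ at $(v,y)$ is proportional to $e^{-\mathcal U_v(y)}$, where
\begin{equation*}
\mathcal U_v(y):=U\Big(v+\sum_iy_i\Big)+\sum_i\frac{r_i}{2a_i}|y_i|^2.
\end{equation*}
Given $V=v$, the drift of $Y^i$ is $-a_i\nabla_{y_i}\mathcal U_v$. Thus, $Y$ is a Langevin diffusion started in its invariant law. Hence, $(V,Y_t)$ has the law of $(V,Y_0)$, and $\cL(X_t^n)=\pi_U$ for all $t\geq0$.

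By variation of constants, $X^n=X_0+K_n*b(X^n)+G^n$ with $G^n:=\sum_i(O^i-O^i_0)$, where $O^i$ is the stationary Ornstein--Uhlenbeck process that solves the equation for $Y^i$ without the term $\nabla U$. The process $G^n$ is independent of $X_0$, and its covariance is~\eqref{eq:covariance} with $K_n$ in place of $K$. Since $\E[|G_t^n-G_s^n|^2]\leq C|t-s|^\alpha$, it follows that $G^n\to G$ in law in $C([0,T],\R^d)$ for each $T>0$. By Skorokhod's theorem we may assume that the convergence is a.s. Gronwall's inequality for the kernel $K$ then gives
\begin{equation*}
\sup_{[0,T]}|X^n-X|\leq C_T\Big(\sup_{[0,T]}|G^n-G|+\|K-K_n\|_{L^1([0,T])}\sup_{[0,T]}|b(X)|\Big)\to0,
\end{equation*}
where $C_T$ does not depend on $n$. So, $\cL(X_t)=\pi_U$ for all $t\geq0$.
\end{proof}

\subsection{Derivation of the exponential rate}

\begin{proof}[Proof of Theorem~\ref{th:exponential}]
From~\eqref{eq:dissipative} we obtain
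\begin{equation}\label{eq:linear dissipativity}
\langle b(x)-b(x'),x-x'\rangle\leq c_1|x-x'|-\lambda|x-x'|^2\quad\text{for all $x,x'\in\R^d$.}
\end{equation}
Choose $h>0$ with $c_b(e^{c_bh}-1)\leq\lambda/4$ and a smooth function $\varphi:\R\to[0,1]$ with support in $[0,h]$ and $\int\varphi\dd t\geq h/2$. Let $\varphi_n:=\varphi(\cdot-nh)$.

\emph{Splitting.} For a finite sum $u=\sum_ny_n\varphi_n$ with $y_n\in\R^d$ and a step function $\phi$, Plancherel's theorem and~\eqref{eq:variance} give
\begin{equation*}
\int_\R\langle\phi,u'\rangle\dd t\leq C\cV(\phi)^{\frac12}\big(\|u\|_{L^2}+\|u''\|_{L^2}\big)\leq C\cV(\phi)^{\frac12}\Big(\sum_n|y_n|^2\Big)^{\frac12},
\end{equation*}
because $|\omega|^{2H+1}\leq1+\omega^4$. Thus, $\sum_n|\int\phi\varphi_n'\dd t|^2\leq C\cV(\phi)$. By Remark~\ref{re:splitting}, there is $\tau>0$ such that
\begin{equation*}
\Sigma B=\tilde B+\tau\sum_{n=0}^\infty Y_n\varphi_n,
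\end{equation*}
where the $Y_n$ are independent standard normal vectors that are independent of $\tilde B$ and the histories. Given $\tilde B$, the sequence $(X_{nh})_{n\in\N_0}$ is a Markov chain with $X_{(n+1)h}=\Psi_n(X_{nh},\tau Y_n)$. Here, $\Psi_n(x,y)$ is the value at time $h$ of the solution $z^y$ to
\begin{equation*}
z_t^y=x+\int_0^tb(z_s^y)\dd s+\tilde B_{nh+t}-\tilde B_{nh}+y\varphi(t).
\end{equation*}

\emph{One step.} The following estimates do not depend on $n$ or $\tilde B$, and we drop the index $n$. By~\eqref{eq:linear dissipativity}, Gronwall's inequality and $\varphi(h)=0$, we have
\begin{equation}\label{eq:one step}
|\Psi(x,0)-\Psi(x',0)|\leq\vartheta|x-x'|+c_1h\quad\text{and}\quad|\Psi(x,y)-\Psi(x,y')|\leq|y-y'|
\end{equation}
with $\vartheta:=e^{-\lambda h}$, since $e^{c_bh}-1\leq1$. Next, write $z^y-z^0=y\varphi+v$. Then $|v|\leq(e^{c_bh}-1)|y|$ on $[0,h]$, and~\eqref{eq:linear dissipativity} yields
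\begin{align*}
\langle\Psi(x,y)-\Psi(x,0),y\rangle&\leq\int_0^h\big\langle b(z_t^0+y\varphi(t))-b(z_t^0),y\big\rangle\dd t+\frac{\lambda h}{4}|y|^2\\
&\leq c_1h|y|-\frac{\lambda h}{4}|y|^2.
\end{align*}
By Brouwer's fixed point theorem, a continuous vector field that points outwards on the boundary of a ball has a zero in it. We apply this to $y\mapsto a-\Psi(x,y)$ for $a\in\R^d$. It follows that for each $r>0$ there is $r'$ such that the image under $\Psi(x,\cdot)$ of the ball of radius $r'$ around $0$ contains the ball of radius $r$ around $\Psi(x,0)$.

A map with Lipschitz constant one does not increase Lebesgue measure. So, on the latter ball the law of $\Psi(x,\tau Y_n)$ dominates a positive multiple of Lebesgue measure that depends only on $r$. In view of~\eqref{eq:one step}, for each $\Lambda>0$ there is $p>0$ such that
\begin{equation*}
\tv\big(\cL(\Psi(x,\tau Y_n)),\cL(\Psi(x',\tau Y_n))\big)\leq1-p\quad\text{whenever $|x-x'|\leq\Lambda$.}
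\end{equation*}

\emph{Coupling.} We conclude as in the proof of Harris' theorem in~\cite{HaiMat11}. Two solutions $X$ and $X'$ are driven by the same $\tilde B$, and we set $D:=X'-X$. If $D_{nh}=0$, then we take $Y_n'=Y_n$, so that the paths agree from then on. Otherwise, we choose $(Y_n,Y_n')$ such that $X_{(n+1)h}$ and $X'_{(n+1)h}$ are maximally coupled. With $\E_n$ denoting the conditional expectation given $\tilde B$ and both paths up to time $nh$, we infer from~\eqref{eq:one step} that
\begin{equation*}
\E_n[|D_{(n+1)h}|]\leq\vartheta|D_{nh}|+C_1,\quad\text{where}\quad C_1:=c_1h+2\tau\sqrt d.
\end{equation*}
Let $\Lambda:=2C_1/(1-\vartheta)$, $\beta:=p/(2C_1)$ and $V_n:=\1_{\{D_{nh}\neq0\}}+\beta|D_{nh}|$. Then
\begin{equation*}
\E_n[V_{n+1}]\leq\begin{cases}1-\frac p2+\beta\vartheta|D_{nh}|&\text{if $0<|D_{nh}|\leq\Lambda$,}\\[2pt]1+\beta\frac{1+\vartheta}{2}|D_{nh}|&\text{if $|D_{nh}|>\Lambda$.}\end{cases}
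\end{equation*}
Hence, there is $\vartheta'<1$ with $\E_n[V_{n+1}]\leq\vartheta'V_n$. For some $c>0$ it follows that
\begin{equation*}
\tv\big(\cL(X_{t+\cdot}),\cL(X'_{t+\cdot})\big)\leq C\big(1+\E[|X_0|+|X_0'|]\big)e^{-ct}\quad\text{for all $t\geq0$.}
\end{equation*}

Finally, the solution $X^0$ with history zero is bounded in mean. This follows from Lemma~\ref{le:resolvent} with $z=0$, $F=b(0)$ and $\zeta=\Sigma B$, because
\begin{equation*}
\tilde\zeta_t=e^{-\mu t}\Sigma B_t+\mu\int_0^te^{-\mu(t-s)}\Sigma(B_t-B_s)\dd s
\end{equation*}
is bounded in mean. As in the proof of Theorem~\ref{th:main}, the choice $X'=X^0_{s+\cdot}$ and the limit $s\uparrow\infty$ yield the measure $\Pi$ and the asserted estimate.
\end{proof}

\end{document}
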